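\documentclass[10pt]{article}
\usepackage[a4paper, margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Zb}{\overline{\ZZ}}
\newcommand{\PZ}{\mathcal{P}(\Zb)}
\newcommand{\CZ}{\mathcal{C}(\Zb)}
\newcommand{\IDV}{I_{\textup{DV}}}
\newcommand{\ICr}{I_{\textup{Cr}}}
\newcommand{\eps}{\varepsilon}

\title{\Large A Short Proof of the Large Deviation Principle\\
for Simple Random Walks on $\Zb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

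\begin{document}
\maketitle

\begin{abstract}
\noindent Fatras proved that the empirical measures of an inhomogeneous nearest-neighbour walk obey a large deviation principle on the two-point compactification of $\ZZ$, with an explicit rate function that may be non-convex. We give a short and self-contained proof. The lower bound follows from convex duality for loops, and the upper bound from one exponential martingale for each end of $\ZZ$. No earlier large deviation principle is used. The argument also works without uniform ellipticity, which settles a question left open by Fatras.
\end{abstract}

\tableofcontents

\section{Introduction}

The empirical measures of a random walk on $\ZZ$ satisfy a weak large deviation principle (LDP) by the theory of Donsker and Varadhan \cite{DV75,DV76}; see \cite{Dau25} for a recent treatment of general discrete chains. Because mass can leak to infinity, the full LDP may fail \cite{BJV91}. Following a suggestion of Varadhan \cite{Var18}, Fatras \cite{Fat26} restored it by adding the points $\pm\infty$ to the state space, and computed the rate function.

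The proof in \cite{Fat26}, the only one we know of, divides space into three regions. It treats the middle one with the weak LDP on $\ZZ$, and the outer ones with Cram\'er's theorem and a local limit theorem for conditioned walks. It then cuts trajectories at the boundaries of the regions, reassembles the pieces, and counts the preimages of this operation. The proof below needs none of these steps. Beyond elementary probability, its only input is the fact that a lower semicontinuous convex function is the supremum of its affine minorants.

Throughout, $\NN=\{1,2,\dots\}$, $\mu(f)=\int f\,\mathrm d\mu$ and $0\times\infty=0$. The letter $\sigma$ denotes a sign in $\{-,+\}$.

\subsection{Main results}

Let $\Zb=\ZZ\cup\{-\infty,+\infty\}$ carry the order topology, and let $\PZ$ be its set of probability measures, with the weak topology. Given $p:\ZZ\to[0,1]$, put $q=1-p$ and
\[
\Pi u(k)=p(k)u(k+1)+q(k)u(k-1),\qquad k\in\ZZ .
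\]
Under $\PP_m$, let $(S_n)_{n\in\NN}$ be the Markov chain with kernel $\Pi$ and $S_1=m\in\ZZ$. Its empirical measures $\ell_n=\frac1n\sum_{j=1}^n\delta_{S_j}$ are regarded as points of $\PZ$. The walk never visits $\pm\infty$, so the transitions from these points play no role.

\begin{hyp}\label{hyp}
We have $0<p(k)<1$ for every $k\in\ZZ$, and the limits $p_\sigma=\lim_{k\to\sigma\infty}p(k)$ exist in $[0,1]$.
\end{hyp}

Write each $\mu\in\PZ$ as $\mu=\alpha_-\delta_{-\infty}+\alpha_0\mu_0+\alpha_+\delta_{+\infty}$, where $\mu_0\in\mathcal P(\ZZ)$ is arbitrary if $\alpha_0=0$. Let $\mathcal U$ be the set of bounded functions $u:\ZZ\to[1,\infty)$. The Donsker--Varadhan and Cram\'er functionals are
\[
\IDV(\mu_0)=\sup_{u\in\mathcal U}\mu_0\Big(\log\frac{u}{\Pi u}\Big),
\qquad
\ICr^{r}(x)=\sup_{\lambda\in\RR}\{\lambda x-\Lambda_r(\lambda)\},
\]
where $\Lambda_r(\lambda)=\log(re^{\lambda}+(1-r)e^{-\lambda})$ for $r\in[0,1]$. Allowing all $u\ge1$ for which the integral exists, as in the introduction of \cite{Fat26}, does not change $\IDV$; see Lemma~\ref{lem:test}(i). Set
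\[
c_\sigma=\ICr^{p_\sigma}(0),\qquad d_\sigma=\inf_{\sigma x\in[0,1]}\ICr^{p_\sigma}(x),
\]
and
\begin{equation}\label{eq:I}
I=\min\{I_-,I_+\},\qquad
I_\sigma(\mu)=\alpha_0\IDV(\mu_0)+\alpha_{-\sigma}c_{-\sigma}+\alpha_\sigma d_\sigma .
\end{equation}

\begin{theorem}\label{thm}
Assume Hypothesis~\ref{hyp} and let $m\in\ZZ$. Under $\PP_m$, the full LDP holds for $(\ell_n)_{n\in\NN}$ in $\PZ$ with good rate function $I$. That is, $I$ has compact level sets and, for $U$ open and $C$ closed,
\[
\liminf_{n\to\infty}\frac1n\log\PP_m(\ell_n\in U)\ge-\inf_U I,
\qquad
\limsup_{n\to\infty}\frac1n\log\PP_m(\ell_n\in C)\le-\inf_C I .
\]
\end{theorem}

\begin{remark}
For $p_\pm\in(0,1)$, this is \cite[Theorem~1.1]{Fat26}. Whether that uniform ellipticity assumption is needed is asked in \cite[Section~1.1]{Fat26}, and Theorem~\ref{thm} shows that it is not. For instance, if $p_-=0$ and $p_+=1$, then $I(\mu)=\alpha_0\IDV(\mu_0)$ when $\alpha_-\alpha_+=0$, and $I(\mu)=\infty$ otherwise.
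\end{remark}

\subsection{Sketch of proof}

Both bounds are expressed through the functions $\log(u/\Pi u)$, where $u$ is positive but may grow or decay at infinity.

For the lower bound we first consider \emph{loops}, that is, trajectories that come back to $m$. Loops can be concatenated, so their cost $J$ is convex and is determined by its affine minorants $V$. For each such $V$, the Green function $u$ of $e^V\Pi$ is finite and satisfies $V\le\log(u/\Pi u)$. This one inequality controls $V$ both on $\ZZ$ and at $\pm\infty$, and gives $J\le K$, where
\begin{equation}\label{eq:K}
K(\mu)=\alpha_0\IDV(\mu_0)+\alpha_-c_-+\alpha_+c_+ .
\end{equation}
After its last loop, the walk may run off at no cost to an end where the drift points outwards. This lowers $K$ to $I_\sigma$.

For the upper bound we apply Markov's inequality to the martingale associated with a function $u$ that has geometric tails. We only need $u\ge1$ on the half-line where the walk finishes. The two half-lines give $I_-$ and $I_+$.

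The distinction according to the side on which the walk finishes, and the picture of a single final escape, come from \cite{Fat26}. The martingale is that of \cite{DV75}. Combining supermultiplicativity with convex duality is a classical method \cite{BZ79}, used in \cite{CP11} for a short proof of Cram\'er's theorem. For its use with Markov chains, and the identification of the resulting rate function, see \cite{DN95,dAN98,LW09}. The link between Green functions, positive supersolutions and spectral radii is also standard \cite[Section~7]{Woe00}. Our contribution is to run these arguments with potentials that are continuous on $\Zb$, so that they produce the terms at infinity along with $\IDV$.

\section{Notations and preliminary results}

We fix $m\in\ZZ$ from now on.

\subsection{Topology and duality}

The space $\CZ$ of real continuous functions on $\Zb$ consists of the functions on $\ZZ$ with finite limits at both ends. Take a dense sequence $(f_i)_{i\in\NN}$ in its unit ball, and set $\|\nu\|=\sum_i2^{-i}|\nu(f_i)|$ for signed measures $\nu$. This norm metrises the compact space $\PZ$ and is at most $1$ on it. The open balls $B(\mu,\eps)$ of $\PZ$ are convex.

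The Fenchel--Moreau theorem \cite[Lemma~4.5.8]{DZ10} says that a convex lower semicontinuous function from a locally convex Hausdorff space to $(-\infty,\infty]$ is the supremum of its continuous affine minorants. We apply it to the signed measures on $\Zb$ with the weak-$*$ topology, whose dual is $\CZ$, extending functions by $\infty$ outside $\PZ$. On $\PZ$, an additive constant can be absorbed into the linear part, and lowering that constant makes a minorant strict. Hence every convex lower semicontinuous $J:\PZ\to[0,\infty]$ satisfies
\begin{equation}\label{eq:dual}
J(\mu)=\sup\big\{\mu(V):V\in\CZ,\ \nu(V)<J(\nu)\text{ for all }\nu\in\PZ\big\}.
\end{equation}

\subsection{Reduction of the problem}

It suffices to prove, for every $\mu\in\PZ$, that
\begin{align}
\liminf_{n\to\infty}\frac1n\log\PP_m(\ell_n\in U)&\ge-I(\mu)
&&\text{for every open }U\ni\mu,\label{eq:LB}\\
\limsup_{n\to\infty}\frac1n\log\PP_m(\ell_n\in U)&\le-a
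&&\text{for each real $a<I(\mu)$ and some open }U\ni\mu.\label{eq:UB}
\end{align}
Indeed, \eqref{eq:LB} is the bound for open sets. A closed set is compact, so \eqref{eq:UB} and a finite cover give the bound for closed sets. Finally, applying \eqref{eq:LB} at each point of the set $U$ in \eqref{eq:UB} shows that $I\ge a$ on $U$. Thus $I$ is lower semicontinuous, and its level sets are compact.

\subsection{The constants at infinity}

Call the end $\sigma$ \emph{outward} if $\sigma(2p_\sigma-1)>0$. Then
\begin{equation}\label{eq:cd}
c_\sigma=\sup_{\lambda\in\RR}\{-\Lambda_{p_\sigma}(\lambda)\},
\qquad
d_\sigma=\sup_{\sigma\lambda\ge0}\{-\Lambda_{p_\sigma}(\lambda)\}
=\begin{cases}0,&\text{if $\sigma$ is outward,}\\ c_\sigma,&\text{otherwise.}\end{cases}
\end{equation}
The first formula is the definition of $c_\sigma$; note that $c_\sigma=\infty$ when $p_\sigma\in\{0,1\}$. For the second, we use $\Lambda_r(0)=0$ and Jensen's inequality $\Lambda_r(\lambda)\ge(2r-1)\lambda$. They show that the supremum over $\sigma\lambda\ge0$ takes the stated values. They also show that the convex function $\ICr^r\ge0$ vanishes at $2r-1$, so $d_\sigma$ takes the same values.

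\section{Regional estimates}

The next lemma bounds $\log(u/\Pi u)$ on $\ZZ$ and near each end, for any positive $u$.

\begin{lemma}\label{lem:test}
Let $u:\ZZ\to(0,\infty)$ and $F=\log(u/\Pi u)$.
\begin{enumerate}
\item[(i)] If $\mu_0\in\mathcal P(\ZZ)$ and $\min\{F,0\}$ is $\mu_0$-integrable, then $\mu_0(F)\le\IDV(\mu_0)$.
\item[(ii)] For each $\sigma$, we have $\liminf_{k\to\sigma\infty}F(k)\le c_\sigma$.
\end{enumerate}
Consequently, if $V\in\CZ$ and $V\le F$ on $\ZZ$, then $\mu(V)\le K(\mu)$ for all $\mu\in\PZ$.
\end{lemma}

\begin{proof}
(i) For $M\in\NN$, let $u_M=\min\{u+1/M,M\}$ and $F_M=\log(u_M/\Pi u_M)$. Since $Mu_M\in\mathcal U$, we have $\mu_0(F_M)\le\IDV(\mu_0)$. Moreover,
\[
\Pi u_M\le\min\{\Pi u+1/M,M\}\le\max\{\Pi u/u,1\}\,u_M,
\]
so $F_M\ge\min\{F,0\}$. As $F_M\to F$ pointwise, Fatou's lemma gives the claim.

(ii) By reflection, take $\sigma=+$. We may assume $0<p_+<1$, since otherwise $c_+=\infty$. Let $a$ be a real number with $F(k)\ge a$ for all large $k$. In terms of $t_k=u(k+1)/u(k)$, this reads
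\[
p(k)\,t_k+q(k)/t_{k-1}\le e^{-a}.
\]
Hence $t_k$ stays away from $0$ and $\infty$, and $t=\limsup_{k\to+\infty}t_k$ lies in $(0,\infty)$. Along a subsequence on which $t_k\to t$, we have $\liminf 1/t_{k-1}\ge1/t$. Therefore $p_+t+(1-p_+)/t\le e^{-a}$, which gives $a\le-\Lambda_{p_+}(\log t)\le c_+$.

For the last assertion, $F\ge V$ is bounded below. So (i) gives $\mu_0(V)\le\IDV(\mu_0)$, and (ii) gives $V(\sigma\infty)\le c_\sigma$.
\end{proof}

\section{The lower bound}

\begin{proposition}\label{prop:LB}
Inequality \eqref{eq:LB} holds for every $\mu\in\PZ$.
\end{proposition}

\subsection{The cost of loops}

A \emph{loop of length $n$} is a trajectory $(S_1,\dots,S_{n+1})$ with $S_1=S_{n+1}=m$. Its empirical measure is $\ell_n$, so the last point is not counted. Define
\[
L_n(A)=\PP_m(\ell_n\in A,\ S_{n+1}=m),\qquad
s(A)=\sup_{n\in\NN}\frac1n\log L_n(A),\qquad
J(\mu)=-\inf_{\eps>0}s\big(B(\mu,\eps)\big).
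\]

\begin{lemma}\label{lem:convex}
The function $J:\PZ\to[0,\infty]$ is lower semicontinuous and convex.
\end{lemma}

\begin{proof}
If $J(\mu)>a$, then $s(B)<-a$ for some ball $B$ centred at $\mu$. By monotonicity of $s$, we get $J>a$ on $B$. This is lower semicontinuity.

Let $\mu=(\nu+\nu')/2$. Concatenate $n'$ loops of length $n$ with empirical measures in $B(\nu,\eps)$ and $n$ loops of length $n'$ with empirical measures in $B(\nu',\eps)$. The result is a loop of length $2nn'$ with empirical measure in $B(\mu,\eps)$. By the Markov property,
\[
L_{2nn'}\big(B(\mu,\eps)\big)\ge L_n\big(B(\nu,\eps)\big)^{n'}\,L_{n'}\big(B(\nu',\eps)\big)^{n}.
\]
Take logarithms, divide by $2nn'$, optimise over $n$ and $n'$, and let $\eps\to0$. This yields $J(\mu)\le(J(\nu)+J(\nu'))/2$. A lower semicontinuous midpoint convex function is convex.
\end{proof}

\begin{lemma}\label{lem:green}
We have $J\le K$ on $\PZ$.
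\end{lemma}

\begin{proof}
Let $V\in\CZ$ satisfy $\nu(V)<J(\nu)$ for all $\nu\in\PZ$. By \eqref{eq:dual} and Lemmas~\ref{lem:convex} and~\ref{lem:test}, it is enough to find $u:\ZZ\to(0,\infty)$ with $V\le\log(u/\Pi u)$ on $\ZZ$. Consider the Green function
\[
u(k)=\sum_{n\ge0}\EE_k\Big[e^{V(S_1)+\dots+V(S_n)}\,\mathbf 1_{\{S_{n+1}=m\}}\Big]\in[0,\infty].
\]
Conditioning on the first step gives
\begin{equation}\label{eq:green}
u=\mathbf 1_{\{m\}}+e^V\,\Pi u\ge e^V\,\Pi u .
\end{equation}
It remains to check that $u$ is finite and positive.

For each $\nu$, choose real numbers with $\nu(V)<a<b<J(\nu)$. On a small enough ball $B$ centred at $\nu$, we have $\nu'(V)<a$ for all $\nu'\in B$, and $s(B)<-b$. The latter implies $L_n(B)\le e^{-bn}$ for all $n$. Cover $\PZ$ by finitely many such balls $B_i$, with constants $a_i<b_i$. Then
\[
1\le u(m)\le1+\sum_i\sum_{n\ge1}e^{a_in}L_n(B_i)\le1+\sum_i\sum_{n\ge1}e^{-(b_i-a_i)n}<\infty .
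\]
Since $0<p(k)<1$ for all $k$, inequality \eqref{eq:green} passes both finiteness and positivity of $u$ from any site to its neighbours. So $0<u<\infty$ on $\ZZ$.
\end{proof}

\subsection{Escape to an outward end}

\begin{lemma}\label{lem:escape}
If $\sigma$ is outward, then $\PP_m(S_n\to\sigma\infty)>0$.
\end{lemma}

\begin{proof}
By reflection, take $\sigma=+$. Choose $R$ and $r\in(1/2,1)$ with $p(k)\ge r$ for $k\ge R$. Since $R$ can be reached from $m$, we may start the walk at $R$. Let $S'$ be the walk from $R$ with constant parameter $r$. Drive both walks by the same uniform variables, so that $S$ steps up whenever $S'$ does and $S_n\ge R$. With positive probability, $S'$ never goes below $R$ and tends to $+\infty$. On that event, $S_n\ge S'_n$ for all $n$ by induction.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
We may assume $I(\mu)<\infty$. Choose $\sigma$ with $I(\mu)=I_\sigma(\mu)$. Let $\beta=\alpha_\sigma$ if $\sigma$ is outward, and $\beta=0$ otherwise. If $\beta=1$, then $\ell_n\to\delta_{\sigma\infty}=\mu$ with positive probability by Lemma~\ref{lem:escape}, and \eqref{eq:LB} follows. If $\beta<1$, then by \eqref{eq:cd} there is $\nu\in\PZ$ with
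\[
\mu=(1-\beta)\nu+\beta\delta_{\sigma\infty},\qquad I(\mu)=(1-\beta)K(\nu).
\]
Let $\eps>0$ be such that $B(\mu,3\eps)\subseteq U$. By Lemma~\ref{lem:green}, there is $N$ with $L_N(B(\nu,\eps))\ge e^{-N(K(\nu)+\eps)}$. Let $T=T_n$ be the largest multiple of $N$ not exceeding $(1-\beta)n$. We impose two conditions on the walk:
\begin{enumerate}
\item[(a)] it begins with $T/N$ loops of length $N$, each with empirical measure in $B(\nu,\eps)$;
\item[(b)] $\big\|\sum_{j=T+1}^n(\delta_{S_j}-\delta_{\sigma\infty})\big\|\le\eps n$.
\end{enumerate}
Under these conditions, the three terms in
\[
n(\ell_n-\mu)=\sum_{j=1}^{T}(\delta_{S_j}-\nu)+\sum_{j=T+1}^n(\delta_{S_j}-\delta_{\sigma\infty})+\big(T-(1-\beta)n\big)(\nu-\delta_{\sigma\infty})
\]
have norms at most $\eps n$, $\eps n$ and $2N$. Hence $\ell_n\in U$ once $n$ is large.

Condition (a) has probability at least $e^{-T(K(\nu)+\eps)}\ge e^{-n(I(\mu)+\eps)}$, and it forces $S_{T+1}=m$. The conditional probability of (b) given (a) is therefore
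\[
\pi_n=\PP_m\Big(\Big\|\sum_{j=1}^{n-T}(\delta_{S_j}-\delta_{\sigma\infty})\Big\|\le\eps n\Big).
\]
If $\beta=0$, then $n-T<N$, so $\pi_n=1$ for large $n$. If $\beta>0$, then $\sigma$ is outward and the norm is $o(n)$ on the event $\{S_j\to\sigma\infty\}$, so $\liminf\pi_n>0$ by Lemma~\ref{lem:escape} and Fatou's lemma. In both cases the left side of \eqref{eq:LB} is at least $-I(\mu)-\eps$. Let $\eps\to0$.
\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:UB}
Inequality \eqref{eq:UB} holds for every $\mu\in\PZ$.
\end{proposition}

\subsection{Test functions with geometric tails}

\begin{lemma}\label{lem:tails}
Let $\mu\in\PZ$, let $\sigma$ be a sign and let $a<I_\sigma(\mu)$ be real. There is $v:\ZZ\to(0,\infty)$ such that $v(k)\ge1$ whenever $\sigma k\ge0$, and $V=\log(v/\Pi v)$ belongs to $\CZ$ and satisfies $\mu(V)>a$.
\end{lemma}

\begin{proof}
By \eqref{eq:I} and \eqref{eq:cd}, we can choose $u\in\mathcal U$ and $\lambda_-,\lambda_+\in\RR$, with $\sigma\lambda_\sigma\ge0$, such that
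\begin{equation}\label{eq:choice}
\alpha_0\,\mu_0\Big(\log\frac u{\Pi u}\Big)-\alpha_-\Lambda_{p_-}(\lambda_-)-\alpha_+\Lambda_{p_+}(\lambda_+)>a .
\end{equation}
For $R\in\NN$, set
\[
v_R(k)=\begin{cases}
u(-R)\,e^{\lambda_-(k+R)},& k\le-R,\\
u(k),&|k|\le R,\\
u(R)\,e^{\lambda_+(k-R)},& k\ge R,
\end{cases}
\qquad V_R=\log\frac{v_R}{\Pi v_R}.
\]
Then $v_R(k)\ge1$ for $\sigma k\ge0$. For $\pm k>R$ we have $V_R(k)=-\Lambda_{p(k)}(\lambda_\pm)$. Hence $V_R\in\CZ$, with $V_R(\pm\infty)=-\Lambda_{p_\pm}(\lambda_\pm)$. For $|k|<R$ we have $V_R(k)=\log(u(k)/\Pi u(k))$. Finally, the ratio of neighbouring values of $v_R$ lies in $[1/M,M]$, where $M=\max\{\sup u,e^{|\lambda_-|},e^{|\lambda_+|}\}$, so $|V_R|\le\log M$ for every $R$. By dominated convergence, $\mu(V_R)$ tends to the left side of \eqref{eq:choice}. Take $v=v_R$ with $R$ large.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:UB}]
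Let $a<I(\mu)$. For each $\sigma$, take $v_\sigma$ and $V_\sigma$ from Lemma~\ref{lem:tails}. The set
\[
U=\{\nu\in\PZ:\nu(V_-)>a\text{ and }\nu(V_+)>a\}
\]
is open and contains $\mu$. Since $e^{V_\sigma}\Pi v_\sigma=v_\sigma$, the process
\[
W_n=v_\sigma(S_{n+1})\,e^{V_\sigma(S_1)+\dots+V_\sigma(S_n)},\qquad n\ge0,
\]
is a positive martingale with mean $v_\sigma(m)$. On the event $\{\ell_n\in U,\ \sigma S_{n+1}\ge0\}$ we have $W_n\ge e^{an}$. Applying Markov's inequality for both signs gives
\[
\PP_m(\ell_n\in U)\le\big(v_-(m)+v_+(m)\big)\,e^{-an}.\qedhere
\]
\end{proof}

Propositions~\ref{prop:LB} and~\ref{prop:UB} together prove Theorem~\ref{thm}.

\end{document}
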